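\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\fA}{\mathfrak A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\ult}{{\rm ult}}
\newcommand{\clop}{{\rm Clop}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\oo}{\omega_1}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title[Monolithic spaces of measures from $\clubsuit$]{Monolithic spaces of measures\\ from the club principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 28A33, 46E27; Secondary 03E65}
\keywords{$\aleph_0$-monolithic, space of measures, Corson compact, club principle, coherent sequence}

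\begin{abstract}
Plebanek used $\diamondsuit$ to obtain a nonmetrizable Corson compactum $K$ that supports a measure of type $\oo$, although the space $P(K)$ of probability measures on $K$ is $\aleph_0$-monolithic. We give a short proof of this theorem, based on one coherent system of small clopen subsets of the Cantor cube. The proof needs only Ostaszewski's principle $\clubsuit$, and it also works after adding a single Cohen real.
\end{abstract}

\maketitle

\section{Introduction}

A compactum is called \emph{$\aleph_0$-monolithic} when the closure of each of its countable subsets is metrizable. Every \emph{Corson compactum} has this property. These are, up to homeomorphism, the compact subsets of products $\mathbb R^\Gamma$ all of whose points have countably many nonzero coordinates.

For compact $K$, let $P(K)$ be the set of regular Borel probability measures on $K$, with the weak$^*$ topology given by $C(K)$. The \emph{type} of $\mu\in P(K)$ is the density of $L_1(\mu)$, and $K$ \emph{supports} $\mu$ if no nonempty open set is $\mu$-null. Monolithicity of spaces of measures is relevant to complementation properties of the Banach spaces $C(K)$, see Kalenda and Kubi\'s \cite{KK12} and Ferrer, Koszmider and Kubi\'s \cite{FKK13}.

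Plebanek \cite{Pl21} proved under $\diamondsuit$ that $P(K)$ may be $\aleph_0$-monolithic for a Corson compactum $K$ supporting a measure of type $\oo$. The purpose of this note is to give a simpler proof, from a weaker assumption. In section 2 we state the result and compare the two arguments. Section 3 has two elementary lemmas on measures on the Cantor cube. We define a Boolean algebra in section 4 and examine its Stone space in section 5.

\section{Monolithicity under additional axioms}

If all measures on $K$ have metrizable supports, then $P(K)$ is $\aleph_0$-monolithic. The converse holds under MA$(\oo)$, as a consequence of results of Arkhangel'ski\u{\i} and Shapirovski\u{\i} and of Fremlin, see \cite[section 2]{Pl21}. Kubi\'s and Correa asked whether it holds in ZFC, and the example from \cite{Pl21} shows that it does not.

We use Ostaszewski's principle $\clubsuit$ \cite{Os76}, which says the following:
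\begin{quote}
there are cofinal sets $S_\alpha\sub\alpha$ of order type $\omega$, indexed by the countable limit ordinals, such that every uncountable subset of $\oo$ contains some $S_\alpha$.
\end{quote}
This follows from $\diamondsuit$: whenever the $\alpha$th term of a $\diamondsuit$-sequence is cofinal in $\alpha$, choose $S_\alpha$ inside it. Unlike $\diamondsuit$, the principle $\clubsuit$ is consistent with the negation of CH (Shelah \cite{Sh80}).

\begin{theorem}\label{main}
Assume $\clubsuit$ (in particular, it is enough to assume $\diamondsuit$). Then some nonmetrizable Corson compactum $K$ supports a measure of type $\oo$ and has $\aleph_0$-monolithic $P(K)$.
\end{theorem}

Small compacta with measures of uncountable type go back to Haydon \cite{Ha78}, Talagrand \cite{Ta80} and Kunen \cite{Ku81}; for Corson compacta see also Kunen and van Mill \cite{KM95} and Plebanek \cite{Pl97}. Our general plan is taken from \cite{Pl21}. As in that paper, we generate an algebra by a tower of large subsets of the Cantor cube, we remove unwanted measures by means of small sets depending on high coordinates, and we obtain monolithicity from a product formula for the remaining measures.

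The simplification comes from three changes.
\begin{enumerate}[(a)]
\item We guess finite sets of ordinals instead of measures, and we do so before the construction starts. The product formula is read off from Walsh coefficients, so the pressing down and Radon--Nikodym arguments disappear.
\item The induction of \cite{Pl21} builds three chains of algebras subject to six requirements. Here the only induction is the textbook construction of a coherent sequence, as used for an Aronszajn tree (cf.\ \cite[Chapter II, \S5]{Kunen}). The generators are then given by a formula.
\item All measures are treated at once, with no splitting into a metrizable and a nonmetrizable part. Strict positivity is obtained at the very end, by passing to a support.
\end{enumerate}
No result of \cite{Pl21} is used below. The question raised there, whether CH suffices for Theorem \ref{main}, is not settled by our argument.

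\section{Measures on the Cantor cube}

Let $X=\{-1,1\}^{\oo}$ and let $\lambda$ be the usual product measure on $X$. For $I\sub\oo$, let $\clop(I)$ be the algebra of clopen subsets of $X$ that depend only on coordinates in $I$, and let $Ba(I)$ be the $\sigma$-algebra it generates. By a \emph{Baire measure} we mean a finite, nonnegative, countably additive measure on $Ba(\oo)$, possibly zero. By compactness, each finite nonnegative finitely additive measure on $\clop(\oo)$ extends to exactly one Baire measure.

The Walsh functions $w_s(x)=\prod_{\xi\in s}x(\xi)$, for finite $s\sub\oo$, are orthonormal in $L_2(\lambda)$, and their linear span contains the characteristic function of every clopen set. The \emph{spectrum} of a Baire measure $\nu$ is the family of those $s$ for which $\int w_s\dd\nu\ne0$.

\begin{lemma}\label{product}
If a Baire measure $\nu$ has countable spectrum then, for all sufficiently large $\beta<\oo$,
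\[\nu(A\cap H)=\nu(A)\lambda(H)\quad\mbox{whenever } A\in Ba(\beta),\ H\in Ba(\oo\sm\beta).\]
\end{lemma}

\begin{proof}
Take any $\beta$ that includes all members of the spectrum. Let $\nu'$ be the product of the marginal of $\nu$ on $\{-1,1\}^\beta$ and the marginal of $\lambda$ on $\{-1,1\}^{\oo\sm\beta}$. The integrals of $w_s$ with respect to $\nu$ and $\nu'$ are equal if $s\sub\beta$, and both vanish otherwise. Hence $\nu$ and $\nu'$ agree on clopen sets, so $\nu=\nu'$.
\end{proof}

A \emph{disjoint family} will mean a family of pairwise disjoint nonempty finite subsets of $\oo$. An \emph{$n$-block} is a disjoint family of size $8^n$. For an $n$-block $b$ put
\[f_b=8^{-n}\sum_{s\in b}w_s,\qquad U(b)=\{x\in X:|f_b(x)|>2^{-n}\}.\]
Then $U(b)\in\clop(\bigcup b)$. Since $\int f_b^2\dd\lambda=8^{-n}$, Chebyshev's inequality gives
\begin{equation}\label{small}
\lambda(U(b))\le 2^{-n}.
\end{equation}

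\begin{lemma}\label{detect}
If a Baire measure $\nu$ has uncountable spectrum, then there are $\eps>0$ and an uncountable disjoint family $\cD$ such that
\[\nu(U(b))\ge\eps-2^{-n}\nu(X)\quad\mbox{for every $n$ and every $n$-block } b\sub\cD.\]
\end{lemma}

\begin{proof}
There are $\eps>0$ and $\sigma\in\{-1,1\}$ such that $\sigma\int w_s\dd\nu\ge\eps$ for uncountably many $s$. Among these sets choose an uncountable $\Delta$-system, with root $r$. Removing the root, we get an uncountable disjoint family $\cD$ with $\sigma\int w_rw_s\dd\nu\ge\eps$ for all $s\in\cD$. Now average over an $n$-block $b\sub\cD$. As $|f_b|\le1$, we obtain
\[\eps\le\sigma\int w_rf_b\dd\nu\le\int|f_b|\dd\nu\le 2^{-n}\nu(X)+\nu(U(b)).\qedhere\]
\end{proof}

\section{Construction}

From now on all ordinals other than $\oo$ are countable, and ``almost all'' means ``all but finitely many''. For each limit $\alpha$ fix a sequence $0=\alpha_0<\alpha_1<\cdots$ with supremum $\alpha$. The next lemma is the only place where $\clubsuit$ is needed.

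\begin{lemma}\label{guess}
Under $\clubsuit$, one can choose for each limit $\alpha$ and each $n$ an $n$-block $b(\alpha,n)$ of subsets of $\alpha\sm\alpha_n$ with the following property. For every uncountable disjoint family $\cD$ there is $\alpha$ such that $b(\alpha,n)\sub\cD$ for infinitely many $n$.
\end{lemma}

\begin{proof}
List the nonempty finite subsets of $\oo$, without repetitions, as $s_\xi$, $\xi<\oo$. Call $Y\sub\oo$ \emph{spread} if
\[\max(s_\xi\cup\{\xi\})<\min(s_\eta\cup\{\eta\})\quad\mbox{for all $\xi<\eta$ in $Y$}.\]
If $S_\alpha$ is spread, then the sets $s_\xi$, $\xi\in S_\alpha$, are pairwise disjoint subsets of $\alpha$, and for each $n$ almost all of them lie above $\alpha_n$. In this case we form $b(\alpha,n)$ from these sets. Otherwise we let $b(\alpha,n)$ consist of any $8^n$ singletons from $\alpha\sm\alpha_n$.

Let $\cD$ be an uncountable disjoint family. Each countable ordinal meets only countably many of its members, so we can recursively choose an uncountable spread set $Y$ with $s_\xi\in\cD$ for $\xi\in Y$. If $S_\alpha\sub Y$, then $b(\alpha,n)\sub\cD$ for all $n$.
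\end{proof}

Write $U(\alpha,n)=U(b(\alpha,n))$. By Lemmas \ref{detect} and \ref{guess}, a Baire measure $\nu$ has countable spectrum provided that
\begin{equation}\label{test}
\lim_n\nu(U(\alpha,n))=0\quad\mbox{for every limit }\alpha.
\end{equation}
We now put all the sets $U(\alpha,n)$ into one coherent system.

\begin{lemma}\label{coherent}
There are sets $V(\alpha,\xi)\in\clop(\alpha\sm\xi)$, for $\xi<\alpha<\oo$, such that
\begin{enumerate}[\bf R(1)]
\item $\sum_{\xi<\alpha}\lambda(V(\alpha,\xi))<\infty$ for every $\alpha$;
\item if $\beta<\alpha$, then $V(\alpha,\xi)=V(\beta,\xi)$ for almost all $\xi<\beta$;
\item if $\alpha$ is a limit ordinal, then $V(\alpha,\alpha_n)=U(\alpha,n)$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\alpha$. At a successor step put $V(\alpha+1,\xi)=V(\alpha,\xi)$ for $\xi<\alpha$, and $V(\alpha+1,\alpha)=\emptyset$.

Let $\alpha$ be a limit ordinal. On each interval $[\alpha_n,\alpha_{n+1})$ we define $V(\alpha,\cdot)$ as follows. Copy $V(\alpha_{n+1},\cdot)$, and replace finitely many terms by $\emptyset$ so that the measures of the terms in this interval add up to at most $2^{-n}$. Then put $U(\alpha,n)\in\clop(\alpha\sm\alpha_n)$ in the place $\alpha_n$. This gives R(3), and R(1) follows from \eqref{small}. By the inductive hypothesis, $V(\alpha,\cdot)$ differs from $V(\alpha_m,\cdot)$ in finitely many places on each of the $m$ intervals that make up $\alpha_m$. So R(2) holds for $\beta=\alpha_m$, and hence for all $\beta<\alpha$.
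\end{proof}

Below, $E$ and $F$ denote finite subsets of $\oo$. The notation $\lim_F$ and the phrase ``for large $F$'' refer to the order of inclusion.

\begin{construction}
For $\alpha<\oo$ put
\[Z(\alpha,F)=X\sm\bigcup_{\xi\in\alpha\sm F}V(\alpha,\xi),\]
and let $\cG_\alpha$ be the family of all sets $C\cap Z(\alpha,F)$, where $C\in\clop(\alpha)$ and $F$ is finite. Let $\fA$ be the algebra of subsets of $X$ generated by $\cG=\bigcup_{\alpha<\oo}\cG_\alpha$.
\end{construction}

Each $\cG_\alpha$ is a countable family of compact sets from $Ba(\alpha)$, and $X\in\cG_0$. The sets $Z(\alpha,F)$ increase with $F$, and $\lim_F\lambda(Z(\alpha,F))=1$ by R(1).

We record two identities. If $G=C\cap Z(\alpha,E)\in\cG_\alpha$, then for $F\supseteq E$
\begin{equation}\label{enlarge}
G=C_F\cap Z(\alpha,F),\quad\mbox{where } C_F=C\sm\bigcup_{\xi\in(F\cap\alpha)\sm E}V(\alpha,\xi).
\end{equation}
The sets $C_F\in\clop(\alpha)$ form a countable decreasing net with intersection $G$. Next, if $\beta\le\alpha$, then for large $F$
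\begin{equation}\label{split}
Z(\alpha,F)=Z(\beta,F)\cap H\quad\mbox{for some } H\in Ba(\alpha\sm\beta).
\end{equation}
Indeed, by R(2) a large $F$ contains all $\xi<\beta$ with $V(\alpha,\xi)\ne V(\beta,\xi)$, while $V(\alpha,\xi)\in\clop(\alpha\sm\beta)$ for $\xi\ge\beta$.

\begin{lemma}\label{generators}
Let $\beta\le\alpha$ and $G\in\cG_\alpha$.
\begin{enumerate}[(a)]
\item $G\cap G'\in\cG_\alpha$ for every $G'\in\cG_\beta$.
\item $G$ is a finite disjoint union of sets $G_i\cap H_i$, where $G_i\in\cG_\beta$ and $H_i\in Ba(\oo\sm\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply \eqref{enlarge} to $G$ and $G'$ with one $F$, so large that $Z(\alpha,F)\sub Z(\beta,F)$. For (b), use \eqref{enlarge} and \eqref{split} to write $G=C_F\cap Z(\beta,F)\cap H$. Then partition $C_F$ into finitely many sets $C'\cap C''$ with $C'\in\clop(\beta)$ and $C''\in\clop(\alpha\sm\beta)$.
\end{proof}

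\section{The Stone space and its measures}

Let $L=\ult(\fA)$ be the Stone space of $\fA$. As usual, we identify $P(L)$ with the space $P(\fA)$ of finitely additive probability measures on $\fA$, with the topology of pointwise convergence. Let $\widehat\lambda\in P(L)$ correspond to $\lambda|\fA$.

\begin{lemma}\label{corson}
The space $L$ is Corson compact and $\widehat\lambda$ is of type $\oo$.
\end{lemma}

\begin{proof}
Let $x\in X$. The spectrum of the Dirac measure $\delta_x$ consists of all finite sets, so $\delta_x$ fails \eqref{test}. Thus there is $\alpha$ such that $x\in U(\alpha,n)$ for infinitely many $n$. If $\gamma\ge\alpha$ then, by R(3) and R(2), $x\in V(\gamma,\xi)$ for infinitely many $\xi$, so $x$ lies in no member of $\cG_\gamma$. Hence $\cG$ is point-countable.

The members of $\cG$ that belong to a given ultrafilter $p\in L$ have a common point, by compactness. Therefore $p\cap\cG$ is countable. As $\cG$ generates $\fA$, the map $p\mapsto\chi_{p\cap\cG}$ embeds $L$ into $\{0,1\}^{\cG}$, and so $L$ is Corson compact.

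The sets $C_\xi=\{x:x(\xi)=1\}$ satisfy $\lambda(C_\xi\bigtriangleup C_\eta)=1/2$ for $\xi\ne\eta$. For large $F$, the set $C_\xi\cap Z(\xi+1,F)\in\fA$ is within $1/8$ of $C_\xi$. So $\fA$ has $\oo$ elements at mutual distances at least $1/4$, and the type of $\widehat\lambda$ is uncountable. It is exactly $\oo$ because $|\fA|=\oo$.
\end{proof}

\begin{lemma}\label{represent}
For every $\mu\in P(\fA)$ there are $\beta<\oo$ and a Baire measure $\nu$ with countable spectrum such that $\mu=\nu$ on $\cG_\alpha$ for all $\alpha\ge\beta$.
\end{lemma}

\begin{proof}
Extend $\mu$ to a finitely additive probability measure on $Ba(\oo)$, by the Hahn--Banach theorem. For each $\alpha$, the increasing limit
\[\mu^\alpha(B)=\lim_F\mu(B\cap Z(\alpha,F)),\qquad B\in Ba(\oo),\]
is a finitely additive measure that agrees with $\mu$ on $\cG_\alpha$. In particular,
\[\mu^\alpha(X\sm Z(\alpha,F))=\mu^\alpha(X)-\mu(Z(\alpha,F))\longrightarrow0.\]
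By \eqref{split}, the measures $\mu^\alpha$ decrease as $\alpha$ grows. A nonincreasing $\oo$-sequence of reals is eventually constant, so the masses $\mu^\alpha(X)$ are constant from some $\beta$ on. Consequently, all $\mu^\alpha$ with $\alpha\ge\beta$ are equal to one measure $\mu^*$. Since $\mu^*\le\mu^\alpha$ for all $\alpha$, we have
\begin{equation}\label{tight}
\lim_F\mu^*(X\sm Z(\alpha,F))=0\quad\mbox{for every }\alpha.
\end{equation}

Let $\nu$ be the Baire measure that agrees with $\mu^*$ on clopen sets. Given a limit $\alpha$ and any $F$, almost all of the clopen sets $U(\alpha,n)$ miss $Z(\alpha,F)$, by R(3). So \eqref{tight} implies \eqref{test}, and the spectrum of $\nu$ is countable.

Finally, let $G\in\cG_\alpha$ with $\alpha\ge\beta$, and take the clopen sets $C_F$ from \eqref{enlarge}. Then
\[\nu(G)=\lim_F\nu(C_F)=\lim_F\mu^*(C_F)=\mu^*(G)=\mu(G).\]
The first equality holds by countable additivity of $\nu$. The third follows from \eqref{tight}, because $C_F\sm G\sub X\sm Z(\alpha,F)$.
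\end{proof}

\begin{theorem}\label{monolithic}
The space $P(L)$ is $\aleph_0$-monolithic.
\end{theorem}

\begin{proof}
Let $M$ be the closure of a set $\{\mu_n:n<\omega\}\sub P(\fA)$. Lemma \ref{represent} gives a Baire measure $\nu_n$ for each $\mu_n$. Choose one $\beta$ so large that the conclusions of Lemmas \ref{represent} and \ref{product} hold for all $n$.

Given $G\in\cG_\alpha$ with $\alpha\ge\beta$, write $G=\bigcup_i(G_i\cap H_i)$ as in Lemma \ref{generators}(b). For every $n$,
\[\mu_n(G)=\nu_n(G)=\sum_i\nu_n(G_i)\lambda(H_i)=\sum_i\mu_n(G_i)\lambda(H_i).\]
The sum is finite and its coefficients $\lambda(H_i)$ do not depend on $n$. Therefore $\mu(G)=\sum_i\mu(G_i)\lambda(H_i)$ for all $\mu\in M$.

It follows that two members of $M$ that agree on the countable family $\bigcup_{\alpha\le\beta}\cG_\alpha$ agree on all of $\cG$. They are then equal, since $\cG$ generates $\fA$ and is closed under finite intersections by Lemma \ref{generators}(a). Thus countably many continuous functions separate the points of the compact space $M$, and $M$ is metrizable.
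\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $K\sub L$ be the support of $\widehat\lambda$. By Lemma \ref{corson}, $K$ is a Corson compactum supporting a measure of type $\oo$. In particular it is nonmetrizable and, being Corson, nonseparable. The space $P(K)$ is a closed subspace of $P(L)$, so it is $\aleph_0$-monolithic by Theorem \ref{monolithic}.
\end{proof}

\begin{remark}
The conclusion of Lemma \ref{guess}, and with it that of Theorem \ref{main}, also holds after adding one Cohen real $c\in\omega^\omega$ to any model of ZFC. The argument is a familiar one, cf.\ Todor\v{c}evi\'c \cite{To87}. In the ground model, fix the sequences $(\alpha_n)_n$ and list all $n$-blocks of subsets of $\alpha\sm\alpha_n$ as $b(\alpha,n,k)$, $k<\omega$. Put $b(\alpha,n)=b(\alpha,n,c(n))$.

As the forcing is countable, an uncountable disjoint family in the extension has an uncountable subfamily $\cD$ from the ground model. Take a limit $\alpha$ such that each $\alpha\sm\alpha_n$ includes infinitely many members of $\cD$. There is a ground model function $h$ with $b(\alpha,n,h(n))\sub\cD$ for all $n$. By genericity, $c(n)=h(n)$ for infinitely many $n$.
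\end{remark}

\end{document}
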